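\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\bf Movie moves and ribbon disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{K2} Khovanov extended his invariant of tangles \cite{K1}, a complex
of $(H^m,H^n)$-bimodules, to tangle cobordisms. His theorem says that the two
sides of each of the 31 movie moves induce the same map, up to homotopy and
sign. The last move is the interchange law. We prove the other thirty by a
single argument.

Each side of such a move is a union of disks bounded by an unlink. Its map
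therefore lies in the lowest nonzero degree of the homology of the unlink,
which is a copy of $\Z.$ It is enough to show that the map is not divisible by
any integer greater than $1.$ To see this we close up the movie, run it
forwards, put a dot on each component, and run it backwards. The composition
collapses, one frame at a time, to $\pm1.$

Earlier proofs go through the list. Jacobsson \cite{J} computes the maps, for
links. Khovanov \cite{K2} studies invertible complexes, the center of $H^n$
and biadjoint functors, and then treats the thirty moves in seven groups.
Bar-Natan \cite{BN} has three groups, and checks the moves with Morse points
one at a time, using formulas for the Reidemeister maps. Lawson, Lipshitz and
Sarkar \cite{LLS} give a more local version of Khovanov's argument. Blanchet
\cite{Bl} and Sano \cite{Sa} determine the signs uniformly, by Lee's
deformation, but rely on Bar-Natan's argument for equality up to sign. We use
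no structure theory of $H^n,$ no formulas for the Reidemeister maps and no
deformation. The list is consulted once, to see the disks and the unlink.

The plan of comparing two generators of an infinite cyclic group is
Khovanov's, and the local setting is Bar-Natan's. We find the group by the
duality of Clark, Morrison and Walker \cite{CMW}; versions of
Corollary~\ref{cyclic} also appear in \cite[Corollary 4.3]{Cl} and \cite{Ba}.
Proposition~\ref{slide} is well known, see for instance \cite{BS}. We include
proofs of both. Composing a ribbon cobordism with its reverse is an idea used
by Levine and Zemke \cite{LZ}, as an application of functoriality. Our
contribution is to observe that this computation can be made without
functoriality, and that it then replaces the case analysis.

\section{Movies}

Let $\cC$ be the combinatorial 2-category of even oriented tangles
\cite{CRS}, \cite{BL}, in the form given in \cite[Section 2]{K2}. Its
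1-morphisms are tangle diagrams, written as products of crossings and U-turns.
Its 2-morphisms are represented by movies, each step of which is a birth, a
death, an oriented saddle, a Reidemeister move, or a planar isotopy (a T-, H-
or N-move). The relations are the movie moves 1--30 of
\cite[Figures 5--9]{K2}, in all their versions, and the interchange law, which
is move 31.

Let $S$ be a movie from $a$ to $b,$ where $a$ and $b$ have $2m$ top and $2n$
bottom endpoints, and put $r=m+n.$ We write $S^*$ for $S$ run backwards. The
movie sweeps out a surface in the 4-ball, whose components we call
\emph{sheets.} Its Euler characteristic is
\begin{equation}\label{euler}
 \chi(S)=r+\#\mathrm{births}+\#\mathrm{deaths}-\#\mathrm{saddles}.
\end{equation}

Except when passing to bimodules, we regard diagrams as lying in a disk, and
draw all $2r$ endpoints at the top. Let $W(a)$ be the reflection of $a$ in a
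horizontal line, with the same strands passing over and with the orientation
reversed. The boundary of the surface $S$ is the link with diagram $W(a)b.$

Call a movie \emph{admissible} if its sheets are disks, its boundary is an
unlink, and it does not contain both a birth and a death. If $S$ is
admissible, so is $S^*.$

\begin{prop}\label{list}
Both sides of every version of moves 1--30 are admissible.
\end{prop}

\emph{Proof:} Each of these movies, run backwards if necessary, has the
following features, which are read off from the pictures and are shared by all
versions.
\begin{enumerate}
\item[(i)] The first frame has no closed components. There are no deaths.
There is at most one saddle, and it joins two different components of its
frame.
\item[(ii)] The sheets can be ordered so that, whenever two different sheets
cross, the higher one passes over the lower one.
\item[(iii)] A sheet crosses itself at most twice in the first and last frames
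taken together.
\end{enumerate}
By (i) the sheets are disks. By (ii) their boundaries lie in separate layers.
By (iii) each boundary is a knot diagram with at most two crossings, hence is
unknotted. $\square$

\section{Complexes and dots}

Let $\cA=\Z[X]/(X^2),$ with $\deg 1=-1$ and $\deg X=1.$ This is a Frobenius
algebra with $\epsilon(1)=0,$ $\epsilon(X)=1$ and
$\Delta(1)=X\otimes1+1\otimes X.$ Let $\cF$ be its two-dimensional TQFT. A dot
on a surface stands for multiplication by $X.$

Let $u,v$ be flat (crossingless) tangles with the same $2r$ endpoints. A
dotted cobordism $Y$ from $u$ to $v$ has boundary $W(u)v,$ so it determines an
element of $\cF(W(u)v).$ Define a morphism from $u$ to $v$ to be an integral
combination of dotted cobordisms, two combinations being equal if they
determine the same element. Unions of disks with at most one dot each give a
basis, so
\begin{equation}\label{flat}
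 \Hom(u,v)=\cF(W(u)v)\{r\},
\end{equation}
where the shift gives an undotted $Y$ the degree $r-\chi(Y).$ Gluing another
surface to $Y$ amounts to applying a cobordism to $\partial Y.$ Hence
morphisms can be composed, and glued side by side. Adding formal direct sums
and grading shifts, we get Bar-Natan's category $\cB$ of dotted cobordisms
\cite[Section 11.2]{BN}.

The cube of resolutions of a diagram $a,$ with saddles on its edges, is a
complex $[a]$ over $\cB.$ As in \cite{K1}, the $0$- and $1$-resolutions of a
crossing are placed in bidegrees $(0,-1),(1,-2)$ or $(-1,2),(0,1),$ according
to its sign. If a diagram $c$ closes $a$ up to a link, then gluing on $[c]$
and applying $\cF$ takes $[a]$ to the Khovanov complex $\cF(ca).$ This
operation is an additive functor and preserves homotopies.

\begin{prop}\label{dual}
The complex of homomorphisms from $[a]$ to $[b]$ is isomorphic to
$\cF(W(a)b)\{r\}.$
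\end{prop}

\emph{Proof:} By (\ref{flat}), both are the sum of the groups
$\cF(W(u)v)\{r\}$ over all resolutions $u$ of $a$ and $v$ of $b.$ Composing
with a saddle $v\to v'$ is the saddle map $W(u)v\to W(u)v'.$ Precomposing with
a saddle $u\to u'$ is the saddle map $W(u')v\to W(u)v.$ Thus $\Hom$ reverses
the cube of $a,$ and it negates its bidegrees. So does $W,$ which exchanges
the two resolutions of each crossing and changes its sign. The two cubes now
differ at most in the signs on the edges, and any two choices with an odd
number of minus signs on each square give isomorphic complexes. $\square$

\medskip

Write $\Hom^j(a,b)$ for the group of chain maps $[a]\to[b]$ of cohomological
degree $0$ and internal degree $j,$ modulo homotopy.

\begin{corollary}\label{cyclic}
If $W(a)b$ is a diagram of the $k$-component unlink, then
$\Hom^{r-k}(a,b)\cong\Z.$
\end{corollary}

\emph{Proof:} By invariance of Khovanov homology, the homology of $\cF(W(a)b)$
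is $\cA^{\otimes k},$ in cohomological degree $0.$ Its part of degree $-k$ is
spanned by $1\otimes\dots\otimes1.$ $\square$

\medskip

A dot at a point $p$ of a diagram, not a crossing, defines a chain map $x_p.$
These maps square to zero, and $x_p$ commutes with every map supported in a
disk that misses $p.$ Let $s$ be a saddle between two arcs, containing $p$ and
$q$ respectively. In a disk around the saddle, $s^*s$ is an annulus, whose
value is $\Delta(1).$ Therefore
\begin{equation}\label{neck}
 s^*s=x_p+x_q.
\end{equation}

\begin{prop}\label{slide}
Up to sign and homotopy, $x_p$ depends only on the component that contains
$p.$
\end{prop}

\emph{Proof:} Dots move freely between crossings. Let $p,q$ be opposite ends
of a crossing, and let the saddle $s$ be the differential in the complex of
this crossing. In both resolutions $p$ and $q$ lie on different arcs. By
(\ref{neck}), $s^*s$ and $ss^*$ both equal $x_p+x_q,$ so $s^*$ is a homotopy
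from $x_p$ to $-x_q.$ $\square$

\medskip

For a link diagram $L,$ let $x_L$ be the endomorphism of $\cF(L)$ given by one
dot on each component. It is well defined up to sign and homotopy. For the
empty diagram it is the identity of $\Z.$

\section{The 2-functor}

We recall the maps assigned to the steps of a movie. A birth, a death or a
saddle acts on every resolution by the cobordism of the same name, and a
planar isotopy acts by the evident isomorphism of cubes. For the remaining
steps we quote Reidemeister invariance:
\begin{quote}
If $a$ and $b$ are the two sides of a Reidemeister move in a disk, there is a
grading-preserving homotopy equivalence $[a]\to[b].$
\end{quote}
This local formulation is from \cite[Theorems 1 and 3]{BN}. The equivalences
of \cite[Section 4]{K1}, which are the ones used in \cite{K2}, are of this
kind. They come from splitting off cones of isomorphisms by matrices of
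cobordisms inside the disk, the same matrices for any surrounding diagram. By
(\ref{flat}), closing up with $W(u)$ is the functor $\Hom(u,-).$ So, by the
Yoneda lemma, an equation between such matrices, or the invertibility of one,
holds in $\cB$ once it holds in all closures. The other versions of the third
move are defined in \cite{K2} by composing these equivalences. Beyond their
existence, we only use that a reversed move is assigned the inverse
equivalence.

Composing the steps of a movie $S$ from $a$ to $b$ gives, by (\ref{euler}), an
element
\[
 [S]\in\Hom^{r-\chi(S)}(a,b).
\]

Khovanov's bimodule $\cF(u)$ of a flat tangle is, up to a shift, the sum of
the values of the TQFT on all closures of $u$ by a crossingless matching of
the $2m$ top endpoints and one of the $2n$ bottom endpoints. Cobordisms act on
the closures and give $(H^m,H^n)$-bimodule maps, and stacking of tangles and
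of cobordisms corresponds to the tensor product \cite[Section 2]{K1}. Dots act
by bimodule maps as well. This is an additive functor on $\cB.$ It takes $[a]$
to the complex $\cF(a),$ and $[S]$ to the homomorphism $\cF(S)$ of
\cite[Section 4]{K2}.

Let $\widehat{\mathbb K}$ be the target 2-category of \cite{K2}. Its objects
are the integers $n\ge0.$ Its 1-morphisms are bounded complexes of finite sums
of shifted bimodules $\cF(u),$ composed by tensor product. Its 2-morphisms are
chain maps of any internal degree, up to homotopy and overall sign.

\begin{theorem}[Khovanov]\label{main}
There is a unique 2-functor $\cF:\cC\to\widehat{\mathbb K}$ which takes a
sequence of $2n$ signs to $n,$ a diagram $a$ to $\cF(a),$ and each generating
2-morphism to the map described above.
\end{theorem}

Since $\cC$ presents the 2-category of tangle cobordisms \cite{CRS},
\cite{BL}, the homotopy class $\pm\cF(S),$ of degree $m+n-\chi(S),$ is then an
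invariant of the cobordism under isotopy rel boundary.

\section{Proof}

All equalities between chain maps in this section are up to homotopy.

\begin{lemma}\label{ribbon}
Let $\Sigma$ be a movie from the empty diagram to a link diagram $L.$ Suppose
that it has no deaths and that each saddle joins two different components.
Then
\[
 \cF(\Sigma^*)\,x_L\,\cF(\Sigma)=\pm1
\]
as an endomorphism of $\cF(\emptyset)=\Z.$
\end{lemma}

\emph{Proof:} By induction it suffices to show that
$\cF(f^*)\,x_{D'}\,\cF(f)=\pm x_D$ for each step $f:D\to D'.$
Proposition~\ref{slide} lets us put the dots where we like.

For an isotopy or a Reidemeister move, put them away from the move. They
commute with $\cF(f),$ which then cancels against $\cF(f^*).$ For a birth, the
new circle contributes the factor $\epsilon(X)=1.$ For a saddle, take points
$p,q$ on its two arcs, just outside the disk where it occurs, and put the dot
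of the merged component at $p.$ By (\ref{neck}) this component contributes
$(x_p+x_q)x_p=x_px_q,$ one dot on each of the two components that were joined.
$\square$

\begin{lemma}\label{gen}
If $S$ is an admissible movie from $a$ to $b$ whose boundary has $k$
components, then $[S]$ generates $\Hom^{r-k}(a,b)\cong\Z.$
\end{lemma}

\emph{Proof:} We prove this for $S$ and $S^*$ together, so we may assume that
$S$ has no deaths. The surface consists of $k$ disks, so $\chi(S)=k.$ By
Corollary~\ref{cyclic}, $[S]=Ng$ and $[S^*]=N'g',$ where $N,N'$ are integers
and $g,g'$ generate the respective groups.

Write $a=e_t\cdots e_1$ as a product of cups, caps and crossings. We build
$W(a)a$ from the empty diagram by inserting $W(e_i)e_i$ in the middle, for
$i=1,\dots,t.$ The insertion is a birth if $e_i$ is a cup, a saddle if it is a
cap, and a second Reidemeister move if it is a crossing. Continue by playing
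$S$ in the lower half. The result is a movie without deaths,
\[
 \Sigma:\quad\emptyset\longrightarrow W(a)a\longrightarrow W(a)b=L.
\]

Since $a$ has $r$ more cups than caps, (\ref{euler}) shows that the births in
$\Sigma$ outnumber the saddles by $r+(\chi(S)-r)=k.$ A birth adds one
component, a saddle removes at most one, and $L$ has exactly $k$ components.
Hence every saddle joins two different components, and Lemma~\ref{ribbon}
applies.

The closure of $[S]$ is a factor of $\cF(\Sigma),$ and the closure of $[S^*]$
is a factor of $\cF(\Sigma^*).$ Thus $NN'$ divides
$\cF(\Sigma^*)\,x_L\,\cF(\Sigma)=\pm1.$ $\square$

\medskip

\emph{Proof of Theorem~\ref{main}:} The 2-functor is prescribed on generators,
so it is unique, and it exists if the relations hold. Let $S$ and $S'$ be the
two sides of one of the moves 1--30. They have the same first and last frames,
and they are admissible by Proposition~\ref{list}. By Lemma~\ref{gen}, $[S]$
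and $[S']$ generate the same infinite cyclic group. Hence $[S]=\pm[S'],$ and
$\cF(S)=\pm\cF(S').$ Move 31 holds because
$(f\otimes\Id)(\Id\otimes g)=(\Id\otimes g)(f\otimes\Id)$ for chain maps $f$
and $g.$ $\square$

\begin{thebibliography}{99}

\bibitem{BL} J.~C.~Baez and L.~Langford, Higher-dimensional algebra IV:
2-tangles, \emph{Adv. Math.} 180 (2003), 705--764.

\bibitem{Ba} W.~Ballinger, Concordance invariants from the $E(-1)$ spectral
sequence on Khovanov homology, arXiv:2004.10807.

\bibitem{BN} D.~Bar-Natan, Khovanov's homology for tangles and cobordisms,
\emph{Geom. Topol.} 9 (2005), 1443--1499.

\bibitem{BS} J.~Batson and C.~Seed, A link-splitting spectral sequence in
Khovanov homology, \emph{Duke Math. J.} 164 (2015), 801--841.

\bibitem{Bl} C.~Blanchet, An oriented model for Khovanov homology,
\emph{J. Knot Theory Ramifications} 19 (2010), 291--312; arXiv:1405.7246.

\bibitem{CRS} J.~S.~Carter, J.~H.~Rieger and M.~Saito, A combinatorial
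description of knotted surfaces and their isotopies, \emph{Adv. Math.} 127
(1997), 1--51.

\bibitem{Cl} D.~Clark, Functoriality for the $\mathfrak{su}_3$ Khovanov
homology, \emph{Algebr. Geom. Topol.} 9 (2009), 625--690; arXiv:0806.0601.

\bibitem{CMW} D.~Clark, S.~Morrison and K.~Walker, Fixing the functoriality of
Khovanov homology, \emph{Geom. Topol.} 13 (2009), 1499--1582.

\bibitem{J} M.~Jacobsson, An invariant of link cobordisms from Khovanov
homology, \emph{Algebr. Geom. Topol.} 4 (2004), 1211--1251.

\bibitem{K1} M.~Khovanov, A functor-valued invariant of tangles,
\emph{Algebr. Geom. Topol.} 2 (2002), 665--741.

\bibitem{K2} M.~Khovanov, An invariant of tangle cobordisms,
\emph{Trans. Amer. Math. Soc.} 358 (2006), 315--327; arXiv:math/0207264.

\bibitem{LLS} T.~Lawson, R.~Lipshitz and S.~Sarkar, Homotopy functoriality for
Khovanov spectra, arXiv:2104.12907.

\bibitem{LZ} A.~S.~Levine and I.~Zemke, Khovanov homology and ribbon
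concordances, \emph{Bull. Lond. Math. Soc.} 51 (2019), 1099--1103.

\bibitem{Sa} T.~Sano, Fixing the functoriality of Khovanov homology: a simple
approach, arXiv:2008.02131.

\end{thebibliography}

\end{document}
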